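# Uniform asymptotics for freely jointed chains with extensible links

Claude

*Autonomous unpublished manuscript*

## Abstract

Models of polymer elasticity and rupture need the force–extension relation of chains whose links stretch anharmonically. For freely jointed chains this relation is usually taken from the matched approximation of Buche, Silberstein, and Grutzik. Here an exact separation of link rotation from link stretching is used to obtain approximations of every order in the inverse link stiffness $1/\kappa$, with proved relative errors that are uniform in the force. For breakable links, a cubic reference system carries the expansion through the maximum force. The error of the matched approximation is shown to be generically of order $\kappa^{-1}$ at high force, and of order $\kappa^{-1/3}$ at the maximum force. One closed-form relation reduces these errors to $O(\kappa^{-2})$ and $O(\kappa^{-1})$, and further terms reduce them to any power.

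## I. Introduction

A stretched polymer chain first loses orientational entropy and then stores energy in its bonds. The freely jointed chain (FJC) describes the first stage through the Langevin function $\mathcal L(\eta)=\coth\eta-1/\eta$ [1]. The second stage requires a potential $u$ for each link, which gives the $u$FJC model [2]. Harmonic links can be treated exactly [3,4], but the anharmonic potentials used for chain scission call for approximations.

Several approximations are in use. Smith et al. [5] corrected the Langevin function by a linear stretch, and Mao et al. [6] chose an effective link length by minimizing a free energy. The closest work to the present one is that of Buche, Silberstein, and Grutzik [7]. They applied Laplace's method at low and at high force and matched the two results. From numerical data they inferred an error of order $\kappa^{-2}$ for their full relation and $\kappa^{-1}$ for a reduced one. Mulderrig et al. [8] built a scission theory on the reduced relation. More recent studies add bond angles through numerical transfer matrices and an effective-geometry model [9], or compute scission barriers and rates [10,11]. To the author's knowledge, no anharmonic relation has a proved error bound that is uniform in the force.

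Here such relations are derived at every order. The mechanical response is split exactly into a stretching term and a rotational term, and each is expanded with a uniform remainder, so no matching is needed. The main results are Eqs. (20)–(24), of which Eqs. (22) and (24) are the simplest to use. The same analysis gives the sharp error of the relations in Ref. [7]. Expanding about a solvable reference system follows Ref. [7]. Cubic approximations are standard for coalescing saddle points [12,13] and for escape over a vanishing barrier [14,15]. All results below are analytical.

## II. Theory

The notation of Ref. [7] is kept. A link has rest length $\ell_b$, stretch $s$, and energy $\beta u=\varepsilon\phi(s)$, where $\beta=1/k_\mathrm{B}T$. Its nondimensional stiffness is $\kappa=\varepsilon\phi''(1)$. A force $f$ is measured by $\eta=\beta f\ell_b$ or by $\tau=\eta/\varepsilon$. The single-link partition function and the extension per link, in units of $\ell_b$, are

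$$
\mathfrak z(\eta)=4\pi\ell_b^3\int_0^{s_\ddagger}\frac{\sinh(s\eta)}{s\eta}\,e^{-\varepsilon\phi(s)}s^2\,ds,\qquad
\gamma(\eta)=\frac{\partial\ln\mathfrak z}{\partial\eta}. \tag{1}
$$

The function $\phi$ is assumed smooth on $(0,s_\ddagger)$, where $1<s_\ddagger\le\infty$, with $\phi''>0$ there and $\phi'(1)=0$. Let $\tau_{\max}=\sup\phi'$ and $\eta_{\max}=\varepsilon\tau_{\max}$. The potential is called *escapable* if $s_\ddagger$ is finite, $\phi$ is smooth up to $s_\ddagger$, and

$$\phi''(s_\ddagger)=0>\phi'''(s_\ddagger).$$

Such a link counts as intact until its restoring force peaks. The Morse, log-squared, and Lennard-Jones potentials are of this type.

The steep limit is $\mu\equiv1/\varepsilon\to0$ at fixed $\phi$, so $\kappa$ and $\varepsilon$ are proportional. Forces with $0\le\tau\le\tau_1$, for any fixed $\tau_1\in(0,\tau_{\max})$, are called *subcritical*. All bounds hold for sufficiently large $\varepsilon$. The positive constants $C$, and those implied by $O(\cdot)$, depend only on $\phi$, the truncation order, and $\tau_1$ where it appears.

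Define

$$
Z(\eta)=\int_0^{s_\ddagger}s\,e^{\eta s-\varepsilon\phi(s)}ds,\qquad
m(\eta)=\frac{Z'(\eta)}{Z(\eta)},\qquad
A(\eta)=\frac12\int_{-\eta}^{\eta}m(\eta')\,d\eta'. \tag{2}
$$

Splitting the hyperbolic sine gives $\mathfrak z=2\pi\ell_b^3[Z(\eta)-Z(-\eta)]/\eta$, and $Z(-\eta)=Z(\eta)e^{-2A}$. Therefore, exactly,

$$
\gamma=m+D,\qquad
D=\frac{\partial}{\partial\eta}\ln\frac{1-e^{-2A}}{\eta}=\frac{2A'}{e^{2A}-1}-\frac1\eta . \tag{3}
$$

The term $m$ is the mean stretch of a link aligned with the force, under an extra weight $s$. The term $D$ is the extension lost to rotation. Both $m$ and $\gamma$ increase with $\eta$, since their derivatives are variances.

### A. Stretching asymptotics

Fix $\tau_0\in(0,\tau_1]$ with $-\tau_0>\inf\phi'$. For $-\tau_0\le\tau\le\tau_1$, let $\lambda(\tau)$ solve $\phi'(\lambda)=\tau$, and set

$$g_0=\tau\lambda-\phi(\lambda),\qquad V(s)=\phi(s)-\phi(\lambda)-\tau(s-\lambda).$$

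Then $Z=e^{g_0/\mu}\int s\,e^{-V/\mu}ds$. The minimum of $V$ is nondegenerate, so $v=\operatorname{sgn}(s-\lambda)\sqrt{2V}$ is a coordinate near $\lambda$ that is smooth in $(s,\tau)$.

Split the integral with a smooth cutoff function. Away from $\lambda$, convexity gives $V\ge(1+s)/C$. That part is therefore exponentially small in $1/\mu$, as are all its derivatives in $\tau$ and $\mu$.

The part near $\lambda$ is $\int G(v,\tau)e^{-v^2/2\mu}dv$, where $G$ is smooth, compactly supported, and equal to $s\,\partial s/\partial v$ near $v=0$. After division by $\sqrt{2\pi\mu}$, this is the value at the origin of a solution of the heat equation, with time $\mu$ and initial data $G$. It is thus smooth up to $\mu=0$, where it is positive. It follows that

$$
\ln Z=\frac{g_0(\tau)}{\mu}+\frac12\ln(2\pi\mu)+g(\tau,\mu), \tag{4}
$$

with $g$ smooth on $[-\tau_0,\tau_1]\times[0,\mu_0]$ for some $\mu_0>0$. The Taylor coefficients of $g$ in $\mu$ are fixed by the identity of formal series

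$$
\exp\sum_{k\ge1}\mu^{k-1}g_k(\tau)=\sum_{j\ge0}\frac{\mu^j}{2^jj!}\,\frac{\partial^{2j}}{\partial v^{2j}}\Big(s\frac{\partial s}{\partial v}\Big)\Big|_{v=0}. \tag{5}
$$

With derivatives of $\phi$ taken at $\lambda$, the first two are

$$
g_1=\ln\frac{\lambda}{\sqrt{\phi''}},\qquad
g_2=\frac{5\phi'''^2}{24\phi''^3}-\frac{\phi''''}{8\phi''^2}-\frac{\phi'''}{2\lambda\phi''^2}. \tag{6}
$$

Since $m=\mu\,\partial_\tau\ln Z$, the stretching term is a smooth function $M$ of $(\tau,\mu)$, and

$$
m=M(\tau,\mu)=\sum_{k<n}\mu^km_k(\tau)+O(\mu^n),\qquad m_k=\frac{dg_k}{d\tau}. \tag{7}
$$

The $\tau$ derivative of the remainder is also $O(\mu^n)$. The leading coefficients are $m_0=\lambda$ and

$$
m_1(\tau)=\frac{1}{\lambda\phi''(\lambda)}-\frac{\phi'''(\lambda)}{2\phi''(\lambda)^2}. \tag{8}
$$

The ingredients of $m_1$ appear in the high-force analysis of Ref. [7], where this term is discarded before matching.

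### B. Rotational asymptotics

For $0\le\eta\le\tau_0/\mu$, Eq. (2) gives

$$
A=\eta\,a(\mu\eta,\mu),\qquad a(\tau,\mu)=\frac12\int_{-1}^1M(\theta\tau,\mu)\,d\theta. \tag{9}
$$

The function $a$ is smooth and even in $\tau$, and it is bounded below by some $a_0>0$. Since $A'=a+\tau\,\partial_\tau a$, Eq. (3) becomes

$$
D=(a+\tau\,\partial_\tau a)\,[\mathcal L(\eta a)-1]+\mu\,\frac{\partial_\tau a}{a}. \tag{10}
$$

Let $D_k(\eta)$ be the coefficient of $\mu^k$ in the Taylor series of Eq. (10) at fixed $\eta$. It is defined for every $\eta\ge0$. The remainder is estimated in three ranges.

1. For $\eta\le1$, Eq. (10) is smooth in $(\eta,\mu)$. The remainder after $n$ terms and its $\eta$ derivative are both $O(\mu^n)$.

2. For $1\le\eta\le\tau_0/\mu$, one has $\partial_\mu^jA=O(\eta^{j+1})$ and $\partial_\mu^jA'=O(\eta^j)$. By Eq. (3), $\partial_\mu^k(D+1/\eta)=O(\eta^{2k}e^{-2a_0\eta})$, and Taylor's theorem applies. At $\mu=0$ this bound holds for all $\eta\ge1$.

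3. For $\eta\ge\tau_0/\mu$, the positivity and monotonicity of $m$ give $2A\ge a_0\eta$ and $0<A'\le m(\eta)$. Wherever $m$ is bounded, $D+1/\eta$ and its truncated series are then both $O(e^{-a_0\eta})$, which is $O(\mu^ne^{-a_0\eta/2})$.

Together these give

$$
\Big|D-\sum_{k<n}\mu^kD_k(\eta)\Big|\le C\mu^ne^{-\eta/C}. \tag{11}
$$

Equation (11) holds at subcritical forces. For escapable potentials it holds at all $\eta\ge0$, because then $m\le s_\ddagger$.

The first three coefficients have a compact form. Write $\bar m=m(0)$. At fixed $\eta$, Eq. (9) gives $A=\bar m\eta+\mu^2\lambda''(0)\eta^3/6+O(\mu^3)$. Inserting this in Eq. (3) shows that $D_0$, $D_1$, and $D_2$ are the Taylor coefficients of

$$
\bar m\,[\mathcal L(\bar m\eta)-1]+\mu^2\,\frac{\lambda''(0)}{3}\,\frac{d}{d\eta}\frac{\eta^3}{e^{2\eta}-1}, \tag{12}
$$

where $\bar m$ is expanded by Eq. (7). In particular,

$$D_0=\mathcal L-1,\qquad D_1=m_1(0)\,(\mathcal L+\eta\mathcal L'-1).$$

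To first order, stretching affects rotation only by changing the link length from $1$ to $\bar m$.

### C. Maximum-force asymptotics

For an escapable potential, $m_1$ diverges as $\tau\to\tau_{\max}$, so a Gaussian reference system is no longer adequate. It is replaced here by a cubic one that shares the minimum and the inflection point of the link. Extend $\lambda$ by $\lambda=s_\ddagger$ for $\tau\ge\tau_{\max}$, keep the definitions of $g_0$ and $V$, and set

$$d=s_\ddagger-\lambda,\qquad y=s-\lambda,\qquad q=\max(\tau-\tau_{\max},0).$$

Let $b=\phi''(\lambda)/2d$, which takes the limiting value $b_\ddagger=-\phi'''(s_\ddagger)/2$ at $d=0$. The reference potential is

$$
V_0(y)=by^2\Big(d-\frac y3\Big)-qy,\qquad -\infty<y\le d. \tag{13}
$$

Averages with weight $e^{-\varepsilon V_0}$ are written $\langle\cdot\rangle$. Define

$$
w=(\varepsilon b)^{-1/3},\qquad x=(d/w)^2-\varepsilon wq. \tag{14}
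$$

The substitution $y=d-wt$ gives $\varepsilon V_0=t^3/3-xt+\tfrac23(d/w)^3$ for $t\ge0$. The reference system is therefore solved by Scorer's function [16],

$$\operatorname{Hi}(x)=\frac1\pi\int_0^\infty e^{xt-t^3/3}dt.$$

Integration by parts yields all of its moments:

$$
\langle t\rangle=H(x)\equiv\frac{\operatorname{Hi}'(x)}{\operatorname{Hi}(x)},\qquad
\langle t^2\rangle=x+\frac1{\pi\operatorname{Hi}(x)},\qquad
\langle t^{k+2}\rangle=x\langle t^k\rangle+k\langle t^{k-1}\rangle\quad(k\ge1). \tag{15}
$$

The difference $V-V_0$ has the Taylor series $\sum_{j\ge3}r_jy^j$, where $r_3=[\phi'''(\lambda)+2b]/6$ and $r_j=\phi^{(j)}(\lambda)/j!$ for $j\ge4$. Polynomials $P_k$ are defined by the formal expansion

$$
\Big(1+\frac{\nu y}{\lambda}\Big)\exp\Big[-\varepsilon\Big(\nu r_3y^3+\sum_{j\ge4}\nu^{j-3}r_jy^j\Big)\Big]=\sum_{k\ge0}\nu^kP_k(y). \tag{16}
$$

Thus $P_0=1$ and $P_1=y/\lambda-\varepsilon(r_3y^3+r_4y^4)$. The approximation of order $n$ to the stretching term is

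$$
\hat m_n=\lambda+\frac{\sum_{k<n}\langle yP_k\rangle}{\sum_{k<n}\langle P_k\rangle}, \tag{17}
$$

which is explicit by Eq. (15). For example, $\hat m_1=s_\ddagger-wH(x)$.

The small parameter is the thermal width $\rho>0$, defined by $\varepsilon V_0(-\rho)=1$. It satisfies

$$
\rho\le C\min\{\varepsilon^{-1/3},(\varepsilon d)^{-1/2}\}. \tag{18}
$$

Appendix A proves that, for all $\eta\ge0$ and $n\ge1$,

$$
|m-\hat m_n|\le C\rho^{n+1},\qquad\text{and}\qquad
|m-\hat m_n|\le C\frac{\rho^{n+2}}{d+\rho}\quad\text{for even }n. \tag{19}
$$

### D. Uniform asymptotics for all forces

Adding the expansions of Secs. II A and II B defines

$$
\gamma_n(\eta)=\sum_{k<n}\varepsilon^{-k}\,[m_k(\eta/\varepsilon)+D_k(\eta)]. \tag{20}
$$

At subcritical forces, $\gamma-\gamma_n=O(\mu^n)$ by Eqs. (7) and (11). This difference vanishes at $\eta=0$, because Eq. (10) gives $D=-M(0,\mu)$ there for every $\mu$. Its $\eta$ derivative is $O(\mu^n)$ for $\eta\le1$. Hence

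$$|\gamma-\gamma_n|\le C\mu^n\min(\eta,1).$$

The case $n=1$ gives $\gamma=\mathcal L(\eta)+O(\mu\eta)$ for $\eta\le1$. Since $\gamma$ increases, $\gamma\ge\min(\eta,1)/C$. Consequently, for every $n\ge1$,

$$
\left|\frac{\gamma_n(\eta)}{\gamma(\eta)}-1\right|\le C\varepsilon^{-n},\qquad 0<\eta\le\varepsilon\tau_1. \tag{21}
$$

The case $n=2$ can be written with the thermally expanded link length $\lambda_1=1+m_1(0)/\varepsilon$:

$$
\boxed{\;\gamma(\eta)=\lambda_1\mathcal L(\lambda_1\eta)+\lambda(\tau)-1+\frac{m_1(\tau)-m_1(0)}{\varepsilon}+O\big(\varepsilon^{-2}\min(\eta,1)\big).\;} \tag{22}
$$

Indeed, the explicit part differs from $\gamma_2$ by a second-order Taylor remainder of $\ell\mapsto\ell\mathcal L(\ell\eta)$, whose second derivative near $\ell=1$ is $O(\min(\eta,1))$. Equation (22) uses only elementary functions and $\lambda$. Its relative error is $O(\kappa^{-2})$ at all subcritical forces.

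For escapable potentials, Eqs. (11), (18), and (19) remove the restriction on the force:

$$
\boxed{\;\sup_{\eta\ge0}\Big|\gamma(\eta)-\hat m_{3n-1}(\eta)-\sum_{k<n}\varepsilon^{-k}D_k(\eta)\Big|\le C\varepsilon^{-n}.\;} \tag{23}
$$

Using Eq. (20) below $\eta_{\max}/2$ and Eq. (23) above it gives a relative error $O(\kappa^{-n})$ for all $\eta>0$, for any chosen $n$.

A single closed form follows from $\hat m_2$. The expression $\lambda_1[\mathcal L(\lambda_1\eta)-1]$ equals $D_0+\mu D_1+O(\mu^2e^{-\eta/C})$, so for all $\eta\ge0$,

$$
\boxed{\;\gamma(\eta)=\lambda_1[\mathcal L(\lambda_1\eta)-1]+\lambda+\frac{\langle y\rangle+\langle yP_1\rangle}{1+\langle P_1\rangle}+O\Big(\varepsilon^{-2}+\frac{\rho^4}{d+\rho}\Big).\;} \tag{24}
$$

The error in Eq. (24) is $O(\kappa^{-2})$ at subcritical forces and $O(\kappa^{-1})$ everywhere.

## III. Results

The relations above are now specialized to the four potentials considered in Ref. [7] and compared with earlier approximations.

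### A. Harmonic link potential

For $\phi=(s-1)^2/2$ one has $\kappa=\varepsilon$, $\lambda=1+\tau$, and $s=\lambda+v$. Equation (5) terminates, giving $g_1=\ln\lambda$ and $g_k=0$ for $k\ge2$. To all orders, $Z\propto(1+\eta/\kappa)e^{\eta+\eta^2/2\kappa}$, and so

$$\mathfrak z\propto\frac{e^{\eta^2/2\kappa}}{\eta}\Big(\sinh\eta+\frac\eta\kappa\cosh\eta\Big).$$

This recovers the known result [3,4].

### B. Other link potentials

The quantities needed in Eq. (22) and at the maximum force are listed below. For the Morse potential, $p=e^{-\alpha(\lambda-1)}=(1+\sqrt{1-2\tau/\alpha})/2$.

| Potential | $\phi(s)$ | $s_\ddagger$ | $m_1$ | $b_\ddagger$ |
|---|---|---|---|---|
| Log-squared | $\frac12(\ln s)^2$ | $e$ | $\dfrac{\lambda(5-4\ln\lambda)}{2(1-\ln\lambda)^2}$ | $e^{-3}/2$ |
| Morse | $[1-e^{-\alpha(s-1)}]^2$ | $1+\dfrac{\ln2}{\alpha}$ | $\dfrac{1}{2\alpha^2\lambda p(2p-1)}+\dfrac{4p-1}{4\alpha p(2p-1)^2}$ | $\alpha^3/2$ |
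| Lennard-Jones | $s^{-12}-2s^{-6}$ | $(13/7)^{1/6}$ | $\dfrac{\lambda^{13}(104-35\lambda^6)}{12(13-7\lambda^6)^2}$ | $252\,(7/13)^{3/2}$ |

The log-squared potential allows an independent check, because its zero-force integrals are Gaussian in $\ln s$. Up to exponentially small terms, they give $\bar m=e^{5\mu/2}$ and $\gamma'(0)=e^{8\mu}/3$. Equations (7) and (12) predict

$$\gamma'(0)=\frac{\bar m^2}{3}+\mu\lambda'(0)+\mu^2\Big[m_1'(0)+\frac{\lambda''(0)}3\Big]+O(\mu^3).$$

With $\lambda'(0)=1$, $m_1'(0)=11/2$, and $\lambda''(0)=3$, this is $\frac13+\frac83\mu+\frac{32}3\mu^2+O(\mu^3)$, in agreement.

### C. Error analysis

The full relation of Ref. [7] can be written

$$
\gamma_{\rm B}=\mathcal L(\eta)+\lambda(\tau)-1+\frac{\coth\eta-\eta\operatorname{csch}^2\eta}{c\kappa+\eta\coth\eta},\qquad
\frac1c=1-\frac{\phi'''(1)}{2\phi''(1)}. \tag{25}
$$

Here $c$ is assumed positive, as it is for all four potentials. The last term then lies between $0$ and $1/c\kappa$, and omitting it gives the reduced relation. Since $m_1(0)/\varepsilon=1/c\kappa$, Eqs. (22) and (25) agree to $O(\kappa^{-2})$ when $\eta$ is bounded. They separate when $\eta$ is proportional to $\varepsilon$.

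Uniformly on compact subsets of $0<\tau<\tau_{\max}$, Eq. (22) gives

$$
\gamma-\gamma_{\rm B}=\frac{\Delta(\tau)}{\varepsilon}+O(\varepsilon^{-2}),\qquad
\Delta(\tau)=m_1(\tau)-\frac{1}{c\phi''(1)+\tau}. \tag{26}
$$

Because $g_1=\ln(\lambda\sqrt{\lambda'})$, the function $\Delta$ vanishes on $(0,\tau_1)$ exactly when $\lambda^2\lambda'\propto[c\phi''(1)+\tau]^2$ there. With $\lambda(0)=1$ and $\lambda'(0)=1/\phi''(1)$, this condition integrates to

$$
\lambda^3=1+c\left[\Big(1+\frac{\tau}{c\phi''(1)}\Big)^3-1\right]. \tag{27}
$$

Up to the energy scale, Eq. (25) is therefore accurate to $O(\kappa^{-2})$ only for a one-parameter family of potentials, in which $c=1$ is the harmonic link. For the three potentials of Sec. III B, $\Delta$ is analytic and diverges at $\tau_{\max}$. Their error is thus exactly of order $\kappa^{-1}$, except at isolated values of $\tau$.

The relation of Ref. [6] also has a first-order error. It reads $\gamma_{\rm M}=\Lambda\mathcal L(\Lambda\eta)$, where $\phi'(\Lambda)=\tau\mathcal L(\Lambda\eta)$. At fixed $\tau$, the root near $\lambda$ is $\Lambda=\lambda-1/(\varepsilon\lambda\phi'')+O(\varepsilon^{-2})$. Hence $\varepsilon(\gamma-\gamma_{\rm M})\to m_1+1/(\lambda\phi'')$, which is positive whenever $\phi'''\le0$.

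Near the maximum force the error of Eq. (25) is larger. For any escapable potential, Eqs. (11) and (19) with $n=1$ give, on $0\le\eta\le\eta_{\max}$,

$$\gamma-\gamma_{\rm B}=w[\sqrt x-H(x)]+O(\rho^2+\varepsilon^{-1}).$$

At $x=0$ this yields

$$
\gamma_{\rm B}(\eta_{\max})-\gamma(\eta_{\max})=\frac{3^{1/3}\,\Gamma(2/3)}{\Gamma(1/3)}\,(\varepsilon b_\ddagger)^{-1/3}+O(\varepsilon^{-2/3}). \tag{28}
$$

The numerical prefactor is about $0.729$. For the carbon–carbon Morse parameters $\alpha=2.15$ and $\varepsilon=279$ of Ref. [10], the leading term is about $0.065$. This is one fifth of the full link extension $s_\ddagger-1\approx0.32$.

The error measure used in Ref. [7] is the relative $L_2$ norm $\mathcal E$ on $0\le\eta\le\eta_{\max}$. To evaluate it, use $|d\tau|=2bd\,|\mathrm dd|$ and put $\delta=\varepsilon^{1/3}d$, so that $x=b^{2/3}\delta^2$. Then

$$\int_0^{\tau_{\max}}w^2[\sqrt x-H(x)]^2d\tau=\varepsilon^{-4/3}\int 2b^{1/3}\delta\,[\sqrt x-H(x)]^2\,d\delta .$$

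Equation (A5) with $j=0$ implies $|\sqrt x-H(x)|\le C/(1+x)$. Dominated convergence therefore applies, with $b\to b_\ddagger$. By Eq. (18), the squared remainder integrates to $O(\varepsilon^{-2}\ln\varepsilon)$, which is negligible. Finally, $\gamma$ is bounded and tends to $\lambda$ for $\tau>0$. For both the full and the reduced relation,

$$
\mathcal E\sim\varepsilon^{-2/3}\left[\frac{\int_0^\infty[\sqrt x-H(x)]^2dx}{b_\ddagger^{1/3}\int_0^{\tau_{\max}}\lambda^2\,d\tau}\right]^{1/2}. \tag{29}
$$

The error in Eq. (24) is at most $C\min(\varepsilon^{-1},\varepsilon^{-2}d^{-3})$ on this range, and the same integration gives $\mathcal E=O(\varepsilon^{-4/3})$. The comparison for the potentials of Sec. III B is as follows.

| Relation | Largest subcritical error | Error at $\eta_{\max}$ | $\mathcal E$ |
|---|---|---|---|
| Ref. [7], full or reduced (exact order) | $\kappa^{-1}$ | $\kappa^{-1/3}$ | $\kappa^{-2/3}$ |
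| Eq. (24) | $O(\kappa^{-2})$ | $O(\kappa^{-1})$ | $O(\kappa^{-4/3})$ |
| Eq. (23), any $n$ | $O(\kappa^{-n})$ | $O(\kappa^{-n})$ | $O(\kappa^{-n})$ |

Equations (28) and (29) refer to the cutoff at $s_\ddagger$, and Ref. [7] does not state the cutoff used in its quadrature. The subcritical analysis, however, needs only that $V$ has a unique nondegenerate minimum and is bounded away from zero outside a neighborhood of it. For these three potentials, that holds at small $\tau$ for any fixed finite cutoff beyond $s_\ddagger$. Equation (26) then still forces $\mathcal E\ge1/(C\kappa)$ for the full relation. The slope $-2$ reported in Ref. [7] therefore cannot be the asymptotic rate for any such cutoff.

## IV. Conclusion

The mechanical response of the $u$FJC model has been approximated to every order in the inverse stiffness, with relative errors that are uniform in the force. The expansion covers all subcritical forces for smooth convex potentials with $\phi''>0$, and all forces for escapable ones. Its first correction gives the elementary Eq. (22), whose error is $O(\kappa^{-2})$. The earlier matched relation attains this accuracy only for the family in Eq. (27). Near the maximum force, the response crosses over through Scorer's function on the length scale $\kappa^{-1/3}$.

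The bounds are asymptotic at fixed potential shape, and their constants have not been evaluated. Near and above $\eta_{\max}$, the results describe the ensemble of intact links and depend on the threshold that defines it. Finite-length corrections in the isometric ensemble are not treated.

## Appendix A: Remainder of the cubic expansion

Here Eq. (19) is proved. Write $Y=1+|y|/\rho$ and $\omega=\rho/(d+\rho)$.

**Comparison of the potentials.** The ratio $\phi''(s)/(s_\ddagger-s)$ is continuous and positive on $[1/2,s_\ddagger]$. Hence $1/C\le b\le C$. At $y=0$, both $V$ and $V_0$ vanish and have slope $-q$. Their second derivatives are $\phi''(s)$ and $2b(s_\ddagger-s)$, and $-qy\ge0$. Integrating twice gives

$$
V\ge V_0/C\qquad(1/2\le s\le s_\ddagger). \tag{A1}
$$

**Reference moments.** Equation (13) gives $V_0(y)\ge V_0(-|y|)/3$. Convexity and the definition of $\rho$ then imply that $\varepsilon V_0\ge|y|/3\rho$ for $|y|\ge\rho$, and that $\varepsilon V_0\le1$ on $[-\rho,0]$. For any fixed $j$ and $C_1>0$,

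$$
\int_{-\infty}^de^{-\varepsilon V_0}dy\ge\frac\rho e,\qquad
\int_{-\infty}^dY^je^{-\varepsilon V_0/C_1}dy\le C\rho. \tag{A2}
$$

The region $s<1/2$ has $|y|>1/2$, so its contribution to the reference integrals is exponentially small in $1/\rho$. The same holds for the true integrals, since $V(s)\ge V(1/2)$ there and Eq. (A1) applies at $s=1/2$. This region is dropped below.

**Size of the corrections.** By the mean value theorem, $2b=-\phi'''(\zeta)$ for some $\zeta\in[\lambda,s_\ddagger]$, so $|r_3|\le Cd$. The definition of $\rho$ gives $\varepsilon b\rho^2(d+\rho/3)\le1$. This proves Eq. (18), and it also shows that

$$
\varepsilon|r_3y^3|\le C\rho Y^3,\qquad
\varepsilon|y|^j\le C\omega\rho^{j-3}Y^j\quad(j\ge4). \tag{A3}
$$

Consequently $|P_k|\le C\rho^kY^{4k}$, and $R=V-V_0$ obeys $\varepsilon|R|\le C\rho Y^4$.

**First bound.** Taylor's theorem for the exponential and Eq. (A1) give

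$$\Big|e^{-\varepsilon V}-e^{-\varepsilon V_0}\sum_{k<n}\frac{(-\varepsilon R)^k}{k!}\Big|\le\frac{|\varepsilon R|^n}{n!}\max(e^{-\varepsilon V},e^{-\varepsilon V_0})\le C\rho^nY^{4n}e^{-\varepsilon V_0/C}.$$

In the sum, replace $R$ by its Taylor polynomial of degree $n+2$. By Eq. (A3), this changes $\varepsilon R$ by $O(\rho^nY^{n+3})$. Next multiply by $s/\lambda=1+y/\lambda$, and discard the monomials of order $\nu^n$ or higher in Eq. (16). Each of them is at most $C\rho^n$ times a fixed power of $Y$. The result is

$$
\Big|\frac s\lambda e^{-\varepsilon V}-e^{-\varepsilon V_0}\sum_{k<n}P_k\Big|\le C\rho^nY^{C}e^{-\varepsilon V_0/C}. \tag{A4}
$$

Now $m-\lambda=\int ys\,e^{-\varepsilon V}ds\big/\int s\,e^{-\varepsilon V}ds$. Integrate Eq. (A4) against $y$ and against $1$, and use Eq. (A2). After normalization, the numerator and denominator in Eq. (17) have errors $O(\rho^{n+1})$ and $O(\rho^n)$. The numerator is $O(\rho)$ and the denominator is $1+O(\rho)$, which proves the first bound.

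**Second bound.** The odd reference moments satisfy

$$
|\langle y^{2j+1}\rangle|\le C\omega\rho^{2j+1}. \tag{A5}
$$

For $d\le\rho$ this follows from Eq. (A2), because $\omega\ge1/2$. For $d>\rho$ one has $q=0$, and $y$ is paired with $-y$ on $0\le y\le d$. The two weights differ by at most $\frac23\varepsilon by^3e^{-\varepsilon V_0(y)}$, where $\varepsilon b\rho^3\le\rho/d$. On the unpaired region $y<-d$, insert the factor $|y|/d\ge1$. Both parts gain a factor $\rho/d\le2\omega$, which proves Eq. (A5).

Each monomial of $P_k$ either contains a factor $\varepsilon r_jy^j$ with $j\ge4$, or has degree of the same parity as $k$. For even $k$, Eqs. (A3) and (A5) therefore give $\langle yP_k\rangle=O(\omega\rho^{k+1})$. Since $\rho\le C\omega$, the numerator in Eq. (17) is $O(\omega\rho)$. It follows that $\hat m_{n+1}-\hat m_n=O(\omega\rho^{n+1})$ for even $n$. The first bound gives $m-\hat m_{n+1}=O(\rho^{n+2})=O(\omega\rho^{n+1})$, which completes the proof.

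## Appendix B: Helmholtz free energy

Here the free energy used in network models is approximated for escapable potentials. Let $K(\eta)=\ln[\mathfrak z(\eta)/\mathfrak z(0)]$. The Legendre transform

$$\vartheta(\gamma)=\sup_{\eta\ge0}[\eta\gamma-K(\eta)]$$

is the usual long-chain expression for the nondimensional Helmholtz free energy per link [2,7].

Integrating Eq. (A4) shows that $Z=Z_n[1+O(\rho^n)]$, where

$$
Z_n(\eta)=\pi\lambda w\operatorname{Hi}(x)\,e^{\varepsilon g_0-\frac23(d/w)^3}\sum_{k<n}\langle P_k\rangle. \tag{B1}
$$

The remainder in Eq. (11) is integrable in $\eta$. Integrating Eq. (3) therefore gives, uniformly for $\eta\ge0$,

$$
K(\eta)=\ln\frac{Z_n(\eta)}{Z_n(0)}+\ln\frac{1-e^{-2\lambda_1\eta}}{2\lambda_1\eta}+O(\varepsilon^{-n/3}+\varepsilon^{-2}). \tag{B2}
$$

A uniform change in $K$ changes the supremum by no more than the same amount. The Legendre transform of Eq. (B2) thus approximates $\vartheta$ with the same error for every $0\le\gamma<s_\ddagger$. By comparison, integrating the reduced relation of Ref. [7] omits the term $g_1(\tau)-g_1(0)$ from $K$, and this term does not vanish in the steep limit.

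## References

[1] M. Rubinstein and R. H. Colby, *Polymer Physics* (Oxford University Press, 2003).

[2] M. R. Buche and M. N. Silberstein, J. Mech. Phys. Solids **156**, 104593 (2021).

[3] N. Balabaev and T. Khazanovich, Russ. J. Phys. Chem. B **3**, 242 (2009).

[4] A. Fiasconaro and F. Falo, Physica A **532**, 121929 (2019).

[5] S. B. Smith, Y. Cui, and C. Bustamante, Science **271**, 795 (1996).

[6] Y. Mao, B. Talamini, and L. Anand, Extreme Mech. Lett. **13**, 17 (2017).

[7] M. R. Buche, M. N. Silberstein, and S. J. Grutzik, Phys. Rev. E **106**, 024502 (2022).

[8] J. Mulderrig, B. Talamini, and N. Bouklas, arXiv:2208.07352.

[9] J. Zhu and L. Brassart, Phys. Rev. Lett. **134**, 218101 (2025); J. Chem. Phys. **165**, 034905 (2026).

[10] J. Zhu and L. Brassart, arXiv:2608.24378.

[11] M. A. Ansari, K. M. Liechti, D. E. Makarov, and R. Huang, arXiv:2606.08763.

[12] C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957).

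[13] N. Bleistein and R. A. Handelsman, *Asymptotic Expansions of Integrals* (1975).

[14] O. K. Dudko, G. Hummer, and A. Szabo, Phys. Rev. Lett. **96**, 108101 (2006).

[15] D. Hathcock and J. P. Sethna, arXiv:1902.07382.

[16] *NIST Digital Library of Mathematical Functions*, Sec. 9.12.
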